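# NP Satisfiability for Arrays with Order, Multisets and Nested Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raya and Kunčak proved that QFBAPAI, a logic of cardinality constraints on arrays, is in NP whenever the element theory is. We prove the same bound, under the same hypothesis, for a logic that also has universal quantifiers over ordered indices, sums, and counting inside nested groups of equal entries. The number of quantified indices per property and the nesting depth may be any constants. As an application, we decide sortedness, permutation and cardinality constraints together in NP. We also show that the bound fails when the groups are not nested or their depth is unbounded.

## 1 Introduction

Specifications of array programs often say how many entries have some property, in what order the entries appear, and that they are a rearrangement of earlier contents. The correctness of selection by sorting already needs all three: if $b$ is a sorted permutation of $a$, then at most $k$ entries of $a$ are smaller than $b[k]$.

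The logic QFBAPAI of Raya and Kunčak [16] handles the first kind of statement. It places Presburger constraints on the sizes of sets $\{r \mid \varphi(\bar x(r),\bar c)\}$, and it is in NP for every element structure whose existential theory is in NP. The bound has since been extended to sums and to regular constraints [11, 15, 17].

In QFBAPAI and its extensions by sums and finite automata, an element formula examines one index at a time. Sortedness is therefore out of reach. The array property fragment [4] expresses sortedness but cannot count, and adding an unrestricted permutation predicate makes it undecidable [3].

We define a logic GBAPAI (grouped BAPAI) that contains QFBAPAI and sums and adds two ways of relating different indices:

- Universal properties may range over $d$ ordered indices.
- Indices may be grouped by the values of $\ell$ nested keys. Linear comparisons of counts and sums within a group then define new index sets, which can be counted in turn.

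Our main result (Theorem 2) is that, for all fixed $d$ and $\ell$, satisfiability is in NP whenever the existential element theory is. The main theorem of [16] lies within the case $d=\ell=0$. As in the proof given there, index sets are finite.

The sparsity argument for QFBAPAI preserves polynomially many linear constraints. Grouping creates constraints for every value in the array, and their number is not bounded in terms of the formula. We overcome this with an integer Carathéodory theorem for nested partitions, whose bound does not depend on the number of classes (Theorem 1).

We then mark the limits of the result. With unbounded depth the logic is NEXP-complete, and with two incomparable keys it is undecidable (Theorem 3). Finally, we derive an NP procedure for arrays with writes, sortedness, permutations and counting (Theorem 5).

## 2 Sparse Solutions for Nested Partitions

Norms are maximum norms, logarithms are binary, and $\operatorname{sgn}$ acts coordinatewise. A vector *conforms* to $\sigma\in\{-1,0,1\}^p$ if each of its coordinates is zero or has the sign given by $\sigma$. Adding such vectors to a vector of sign $\sigma$ leaves the sign unchanged.

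We use two published results. In the next three lemmas, $p,\Delta\ge1$ are integers.

**Lemma 1 (Eisenbrand and Shmonin [8]).** *The sum of a finite family of vectors in $\mathbb Z^p$ of norm at most $\Delta$ is a combination, with positive integer coefficients, of at most $2p\log(4p\Delta)$ members of the family.*

**Lemma 2 (Steinitz; Grinberg and Sevast'yanov [10]).** *A finite family of vectors in $\mathbb R^p$ of norm at most $\Delta$ with sum zero can be ordered so that every partial sum has norm at most $p\Delta$.*

The next lemma adapts the Graver norm bound of [7] so that strict signs are retained.

**Lemma 3.** *Let $X$ be a finite family in $\mathbb Z^p$ and let $b\in\mathbb Z^p$, all of norm at most $\Delta$. Put $\sigma=\operatorname{sgn}(b+\sum X)$. Then $X$ splits into possibly empty subfamilies $X_0,X_1,\dots,X_m$, each of size at most $(5p\Delta)^p$, such that $\operatorname{sgn}(b+\sum X_0)=\sigma$ and $\sum X_i$ conforms to $\sigma$ for $i\ge1$.*

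*Proof.* Let $z=b+\sum X$. Add to $X$ one special vector $b-\sigma$. For each $i$ with $z_i\ne0$, also add $|z_i|-1$ copies of $-\sigma_ie_i$, where $e_i$ is the $i$-th unit vector. The enlarged family has sum zero and norms at most $2\Delta$.

Split it into minimal nonempty subfamilies of sum zero, and order each by Lemma 2. By minimality, the nonempty partial sums of a subfamily are distinct. So the subfamily has at most $(4p\Delta+1)^p\le(5p\Delta)^p$ members.

Now delete the added vectors, and let $X_0$ be what remains of the subfamily that held the special one. Each of $b+\sum X_0-\sigma,\ \sum X_1,\dots,\sum X_m$ is a nonnegative combination of the vectors $\sigma_ie_i$. ∎

Let $E$ be a finite set and $v:E\to\mathbb Z^p$. For $D\subseteq E$ and $g:E\to\mathbb N$, write
$$v(D)=\sum_{e\in D}v(e),\qquad v(g,D)=\sum_{e\in D}g(e)v(e),\qquad v(g)=v(g,E).$$

**Theorem 1.** *Let $P_0=\{E\},P_1,\dots,P_h$ be partitions of $E$, each refining the previous one. Let $s\ge\max(p,4)$ be an integer with $\|v(e)\|\le2^s$ for all $e$. There is $\lambda:E\to\mathbb N$ such that:*

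1. *$v(\lambda)=v(E)$;*
2. *$\operatorname{sgn}v(\lambda,D)=\operatorname{sgn}v(D)$ for every class $D$ of $P_0,\dots,P_h$ that meets the support of $\lambda$;*
3. *the support of $\lambda$ has at most $(8s)^{(h+1)(h+2)}$ elements.*

*Proof.* Assume $E\neq\emptyset$, and let $P_{h+1}$ be the partition into singletons. Call $g:E\to\mathbb N$

- *$j$-faithful* if $\operatorname{sgn}v(g,D)=\operatorname{sgn}v(D)$ for every class $D$ of $P_j,\dots,P_{h+1}$ that meets its support;
- *$j$-conformal* if $v(g,D)$ conforms to $\operatorname{sgn}v(D)$ for every class $D$ of $P_j,\dots,P_{h+1}$.

A $j$-faithful function is $j$-conformal. Moreover:

(†) If $g$ is $j$-faithful, $g'$ is $j$-conformal and $\operatorname{supp}g'\subseteq\operatorname{supp}g$, then $g+g'$ is $j$-faithful.

Define $L_{h+1}=s$, $N_{h+1}=1$, $L_j=8sL_{j+1}$ and $N_j=L_jN_{j+1}$. By downward induction on $j$, we give each $C\in P_j$ a *core* $g_C$ and a finite family of *periods*. These are functions $E\to\mathbb N$ that vanish outside $C$ and satisfy:

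- (i) The core is $j$-faithful, and its support has at most $N_j$ elements.
- (ii) Every period is $j$-conformal, and its support lies within that of the core.
- (iii) The vectors $v(g)$, where $g$ ranges over the core and the periods, have norm at most $2^{L_j}$ and add up to $v(C)$.

For a singleton, take its indicator function as the core and use no periods. Now let $C\in P_j$ with $j\le h$, and put $L=L_{j+1}$. The *children* of $C$ are the classes of $P_{j+1}$ inside it. For vectors of norm at most $2^L$, the bound of Lemma 1 is $2p(L+2+\log p)\le4sL$.

*Discarding children.* Apply Lemma 1 to the vectors of all periods of all children. Their sum becomes a positive combination of at most $4sL$ of them. Let $\mathcal D_1$ be the set of children that own a selected period.

Apply Lemma 1 again to the cores of the other children. This gives a set $\mathcal D_2$, disjoint from $\mathcal D_1$, with
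$$\sum_{D\notin\mathcal D_1}v(g_D)=\sum_{D\in\mathcal D_2}\nu_D\,v(g_D),\qquad \nu_D\ge1,\quad|\mathcal D_2|\le4sL.$$

Put $g=\sum_{D\in\mathcal D_1\cup\mathcal D_2}g_D$. Each class of $P_{j+1},\dots,P_{h+1}$ meets at most one child, so $g$ is $(j+1)$-faithful. Its support has at most $8sLN_{j+1}=N_j$ elements.

Let $X$ consist of the selected periods, each repeated according to its coefficient, together with $\nu_D-1$ copies of $g_D$ for each $D\in\mathcal D_2$. Every member of $X$ is $(j+1)$-conformal and has its support within that of $g$. By (iii) for the children,
$$v(g)+\sum_{g'\in X}v(g')=v(C).$$

*Regrouping.* Apply Lemma 3 to the vectors $v(g')$, $g'\in X$, with $b=v(g)$ and $\Delta=8sL2^L$. Let the core be $g_C=g+\sum X_0$, and let the periods be the functions $\sum X_i$ for $i\ge1$.

By (†), $g_C$ is $(j+1)$-faithful. It has the same support as $g$, and $\operatorname{sgn}v(g_C)=\operatorname{sgn}v(C)$. This proves (i). Each period is $(j+1)$-conformal and its vector conforms to $\operatorname{sgn}v(C)$, which proves (ii).

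Since $p\le s\le L$ and $L\ge4$, we have $5p\Delta\le40L^32^L\le2^{4L}$. So the new vectors have norm at most
$$\Delta\bigl(1+(5p\Delta)^p\bigr)\le(5p\Delta)^{p+1}\le2^{8sL}=2^{L_j}.$$
They add up to $v(C)$, which proves (iii).

Finally, let $\lambda$ be the sum of the core and all periods of $E$. Item 1 follows from (iii), and item 2 from (†). Item 3 holds because $N_0=L_0\cdots L_h$ and each $L_j\le(8s)^{h+2}$. ∎

## 3 Ordered and Grouped Sets of Indices

Fix a many-sorted structure $\mathcal M$ in which one sort is $\mathbb Z$, with the operations of Presburger arithmetic and binary numerals. Other symbols may connect this sort to the remaining ones. Equality must be available on the sorts used in keys. We write $Th_{\exists^*}(\mathcal M)$ for the existential theory of $\mathcal M$.

The integer sort costs no generality. If $Th_{\exists^*}(\mathcal M_0)$ is in NP, then so is the existential theory of the disjoint union of $\mathcal M_0$ with $\mathbb Z$: guess the truth values of the atoms and check the two parts separately.

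A formula has three kinds of variables:

- *scalars* $\bar c$ of any sort, including an integer $n\ge0$ that determines $I=\{0,\dots,n-1\}$;
- *arrays* $\bar x$, each mapping $I$ to a sort of $\mathcal M$;
- *weights* $\bar w=(w_1,\dots,w_q)$, each mapping $I$ to $\mathbb N$.

It also declares *keys* $\emptyset=K_0\subseteq K_1\subseteq\dots\subseteq K_\ell$, which are sets of arrays. The *group* $[r]_j$ consists of the $t\in I$ such that $x(t)=x(r)$ for all $x\in K_j$.

Given sets $S_1,\dots,S_k\subseteq I$ with indicator functions $\chi_1,\dots,\chi_k$, the *profile* of an index is
$$\pi(r)=\bigl(1,\chi_1(r),\dots,\chi_k(r),\bar w(r)\bigr).$$
Thus $\sum_{r\in I}\pi(r)$ lists $n$, the cardinalities $|S_i|$ and the totals $\sum w_a$.

**Definition 1.** A *definition* of $S_i$ has the form $S_i=\{r\in I\mid\theta(r)\}$, where $\theta(r)$ is one of the following:

- **(E)** a Boolean combination of atoms of $\mathcal M$ in $\bar x(r),\bar c$ and of conditions $r\in S_{i'}$ with $i'<i$;
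- **(P)** $r<c$, for an integer scalar $c$;
- **(W)** $\bar\alpha\cdot\bar w(r)\ge\beta$, for numerals $\bar\alpha,\beta$;
- **(G)** $\sum_{t\in[r]_j}\Lambda(\pi(t))\ge0$, for some $j\le\ell$ and an integer linear form $\Lambda$ that does not involve $\chi_i,\dots,\chi_k$.

**Definition 2.** A *property* of *width* $d$ is a formula $\forall r_1,\dots,r_d\in I.\ \psi$, where $\psi$ is built with $\wedge$ and $\vee$ from

- quantifier-free formulas of $\mathcal M$ in $\bar x(r_1),\dots,\bar x(r_d),\bar c$;
- conditions $r_a\in S_i$ and $r_a\notin S_i$;
- comparisons $r_a<r_b$.

A disjunct $r_a<r_b$ amounts to a premise $r_b\le r_a$. So, as in [4], guards may compare quantified indices by $\le$ and $=$.

**Definition 3.** A GBAPAI formula $\Phi$ consists of keys, definitions of $S_1,\dots,S_k$, and a Boolean combination $F$ of properties and of atoms of $\mathcal M$ in $\bar c$, the $|S_i|$ and the $\sum w_a$. Its *depth* is $\ell$. We write GBAPAI$(d,\ell)$ for the satisfiability problem of formulas of width at most $d$ and depth at most $\ell$.

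The following examples show what can be expressed.

**Cardinalities.** Boolean set terms are sets of kind (E), and $A\subseteq B$ is $|A\setminus B|=0$. Hence QFBAPAI is contained in GBAPAI$(0,0)$. A condition holds at every index when the set it defines has size $n$.

**Sums.** To sum $w$ over a set $S$, take a second weight that equals $w$ on $S$ and $0$ elsewhere.

**Order.** The array $x$ is sorted when $\forall r,t.\ t<r\vee x(r)\le x(t)$.

**Multisets.** Let $K_1=\{x\}$. The multiset of values of $x$ on $A$ is included in that on $B$ exactly when $|B\cap[r]_1|-|A\cap[r]_1|\ge0$ for all $r$. The condition $-|B\cap[r]_1|\ge0$ says that the value $x(r)$ does not occur in $B$. It lets us express inclusion of sets of values, and also count the entries that violate such an inclusion.

**Nested groups.** With keys {region} and {region, branch}, we can say that in every region most employees work at a branch whose average salary exceeds a given numeral.

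## 4 NP Complexity for GBAPAI

Properties have the following preservation feature, which also underlies the procedure of [4].

**Lemma 4.** *Let $f:I\to I$ be nondecreasing. Keep the scalars, and replace $\bar x$ by $\bar x\circ f$ and each $S_i$ by $f^{-1}(S_i)$. If the matrix $\psi$ of a property held at $(f(r_1),\dots,f(r_d))$ before the replacement, it holds at $(r_1,\dots,r_d)$ afterwards.*

*Proof.* Element formulas and memberships keep their truth values, and $f(r_a)<f(r_b)$ implies $r_a<r_b$. The matrix is monotone in these constituents. ∎

A *block* is a nonempty interval of $I$ on which $\bar x$ and $\pi$ are constant.

**Lemma 5.** *There is a polynomial $s=s(|\Phi|)$ with the following property. Every satisfiable $\Phi$ has a model in which $I$ splits into at most $N=2(8s)^{(\ell+2)(\ell+3)}$ blocks, and in which all weights on blocks of length greater than one are at most $2^s$.*

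*Proof.* Take a model. We may assume $n>0$. For each property that is false in it, choose a falsifying tuple. Call the indices in these tuples *witnesses*. There are at most $|\Phi|$ of them.

*Splitting the weights.* Write the conditions of kind (W) as the rows of $A\bar w\ge\bar\beta$, adding a zero row if there are none. For each $r$, apply Lemma 3 with $b=-\bar\beta$ to the family that has $w_a(r)$ copies of the $a$-th column of $A$, for each $a$. Counting the copies in each subfamily gives
$$\bar w(r)=u_{r,0}+u_{r,1}+\dots+u_{r,m_r},$$
where the $u_{r,i}\in\mathbb N^q$ have polynomial bit length. By the sign conditions of that lemma:

(‡) For all $\mu_i\in\mathbb N$, the vector $u_{r,0}+\sum_{i\ge1}\mu_iu_{r,i}$ satisfies exactly the same (W) conditions as $\bar w(r)$.

*Applying Theorem 1.* Let $E=\{(r,i)\mid r\in I,\ 0\le i\le m_r\}$, and set
$$\pi(r,0)=(1,\chi_1(r),\dots,\chi_k(r),u_{r,0}),\qquad \pi(r,i)=(0,\dots,0,u_{r,i})\quad(i\ge1).$$
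Then $\sum_i\pi(r,i)=\pi(r)$. Let $v(e)$ consist of

- the vector $\pi(e)$;
- the number $\Lambda(\pi(e))$ for each definition of kind (G);
- for each witness $r$, a coordinate that is $1$ if $e=(r,0)$ and $0$ otherwise.

The dimension and the bit length of these vectors are polynomial in $|\Phi|$. Choose a polynomial $s\ge4$ that bounds both.

For $j\le\ell$, let $P_j$ classify the pairs $(r,i)$ by the group $[r]_j$. Let $P_{\ell+1}$ classify them by $r$. These partitions are nested because the keys are. Let $\lambda$ be given by Theorem 1 with $h=\ell+1$.

Say that $r$ *survives* if some $(r,i)$ is in the support of $\lambda$. In that case $\lambda(r,0)\ge1$, by item 2 applied to the first coordinate and to the class of $r$ in $P_{\ell+1}$. Every witness survives, by item 1.

*The new model.* Keep the scalars. Going through the surviving $r$ in increasing order, write down $\lambda(r,0)$ consecutive copies of $\bar x(r)$. Give the first copy the weight $u_{r,0}+\sum_{i\ge1}\lambda(r,i)u_{r,i}$, and give the others the weight $u_{r,0}$.

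By item 1 there are exactly $n$ copies. We obtain arrays $\bar x'=\bar x\circ f$ and weights $\bar w'$, where $f:I\to I$ is the nondecreasing map that sends a copy to its origin. Put $S_i'=f^{-1}(S_i)$, and let $\pi'$ be the resulting profile. For every $r\in I$,
$$\sum_{t\in f^{-1}(r)}\pi'(t)=\sum_i\lambda(r,i)\,\pi(r,i).\tag{1}$$
Summing over $r$ and using item 1, we see that all cardinalities and all totals are unchanged.

We check that each $S_i'$ satisfies its definition.

- **(E)** The entries and memberships at $t$ are the old ones at $f(t)$.
- **(P)** The set $S_i$ is an initial segment and $f$ is nondecreasing, so $S_i'$ is an initial segment. It has the same size as $S_i$, so it equals $S_i$.
- **(W)** This is (‡).
- **(G)** The new group of $t$ is $f^{-1}([f(t)]_j)$. Let $D\in P_j$ be the class that corresponds to $[f(t)]_j$. The old sum at $f(t)$ is the $\Lambda$-coordinate of $v(D)$. By (1), the new sum at $t$ is the same coordinate of $v(\lambda,D)$. Since $f(t)$ survives, $D$ meets the support of $\lambda$, and the two sums have the same sign.

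True properties remain true by Lemma 4. False properties remain false, because the first copies of the witnesses have the same entries, memberships and relative order as the witnesses. Hence $F$ still holds.

Each survivor contributes at most two blocks: its first copy and its remaining copies. The latter have weight $u_{r,0}$, whose entries are at most $2^s$. Item 3 gives the bound $N$. ∎

**Theorem 2.** *Suppose that $Th_{\exists^*}(\mathcal M)$ is in NP. Then GBAPAI$(d,\ell)$ is NP-complete for all fixed $d$ and $\ell$. When $d$ and $\ell$ are part of the input, satisfiability is decidable in nondeterministic time $|\Phi|^{O((d+1)(\ell+1)^2)}$.*

*Proof.* Hardness is inherited from Presburger arithmetic. Figure 1 builds a verifier $V$ from a polynomial time verifier $V_{\mathcal M}$ for $Th_{\exists^*}(\mathcal M)$.

> **Input:** a formula $\Phi$ and a certificate.
>
> **1.** Read the following from the certificate:
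>
> - a number $t\le N$ of blocks;
> - for each $h\le t$, a vector $\tau_h\in\{0,1\}^k$ and either the tag *single* or a vector $u_h\in\{0,\dots,2^s\}^q$;
> - equivalence relations $\sim_0,\dots,\sim_\ell$ on $\{1,\dots,t\}$;
> - a certificate $C$ for $V_{\mathcal M}$.
>
> **2.** Introduce variables $\bar x_h,\bar w_h,n_h$ for each block. Let $\Pi_h$ abbreviate $(1,\tau_h,\bar w_h)$ if block $h$ is single, and $n_h\cdot(1,\tau_h,u_h)$ otherwise.
>
> **3.** Let $y$ be the existential closure of the conjunction of the following.
>
> - (a) $n=\sum_hn_h$, $n_h\ge1$ and $\bar w_h\ge0$. In addition, $n_h=1$ for single blocks and $\bar w_h=u_h$ for the others.
> - (b) $\bar x_h$ and $\bar x_{h'}$ agree on $K_j$ if $h\sim_jh'$, and do not agree otherwise.
> - (c) For $S_i$ of kind (E), (W) or (G): its condition at block $h$ if $\tau_h(i)=1$, and the negation otherwise. Conditions (E) and (W) are evaluated at $\bar x_h,\tau_h,\bar w_h$. Condition (G) becomes $\sum_{h'\sim_jh}\Lambda(\Pi_{h'})\ge0$.
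> - (d) For $S_i=\{r\mid r<c\}$: $n_1+\dots+n_h\le c$ if $\tau_h(i)=1$, and $c\le n_1+\dots+n_{h-1}$ otherwise.
> - (e) The formula $F$, with cardinalities and totals replaced by the coordinates of $\sum_h\Pi_h$, and each property replaced by the conjunction of its instances at all tuples of blocks. The instance at $(h_1,\dots,h_d)$ uses $\bar x_{h_a}$ and $\tau_{h_a}$ for $r_a$, and reads $r_a<r_b$ as $h_a<h_b$.
>
> **4.** Return the answer of $V_{\mathcal M}$ on $\langle y,C\rangle$.

**Fig. 1.** Verifier for GBAPAI.

*Running time.* The vectors $\tau_h$ and $u_h$ are numerals, so each $\Pi_h$ is linear and $y$ is a sentence in the language of $\mathcal M$. Its size is polynomial in $|\Phi|$ and $N^{d+1}$. So are the size of $C$ and the running time of $V_{\mathcal M}$. This gives the stated bound.

*Translation of $F$.* Consider an interpretation that is divided into blocks. If a property holds, it holds at the first indices of the blocks, so all its instances in (e) are true. The converse is Lemma 4 for the map that sends each index to the first index of its block. Thus (e) has the same truth value as $F$.

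⇒) Let $\Phi$ be satisfiable, and take the model given by Lemma 5. Tag its blocks of length one as single, and read $\tau_h$, $u_h$ and $\sim_j$ off the model. The scalars and the entries, weights and lengths of the blocks satisfy (a)–(e). So $V$ accepts for a suitable $C$.

⇐) Suppose that $V$ accepts, and take a solution of $y$. Concatenate blocks of length $n_h$ with entries $\bar x_h$, weights $\bar w_h$ and memberships $\tau_h$. By (a), the total length is $n$ and $\Pi_h$ is the sum of the profiles in block $h$. By (b), the groups for $K_j$ correspond to the classes of $\sim_j$. By (c) and (d), every set satisfies its definition. By (e), $F$ holds. ∎

### 4.1 Corollary: Regular and Context-Free Constraints

Constraints in the style of [11, 17] can be combined with groups. Call $\Phi$ *order-free* if it has no definition of kind (P) and no comparison $r_a<r_b$. Let $G$ be a context-free grammar with terminals $1,\dots,k$. An interpretation *matches* $G$ if $G$ generates a word $i_0\cdots i_{n-1}$ with $r\in S_{i_r}$ for all $r$.

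**Corollary 1.** *Under the hypothesis of Theorem 2, and for fixed $d$ and $\ell$, deciding whether an order-free formula has a model that matches a given grammar is in NP.*

*Proof.* An existential Presburger formula that defines the Parikh image of $G$ can be computed in polynomial time [19]. Add an integer array $z$ with $1\le z(r)\le k$, and require that $z(r)=i$ implies $r\in S_i$. Assert the Parikh formula of the numbers $|\{r\mid z(r)=i\}|$.

A matching model extends to a model of the new formula. Conversely, in a model of the new formula, some permutation of $I$ turns $z$ into a word of $G$. Order-free formulas are invariant under permutations of $I$. ∎

## 5 Limits of the NP Bound

Our lower bounds share one encoding. Let $T$ be a nondeterministic Turing machine over $\{0,1\}$, with blank $0$, that loops once it accepts. Represent a configuration by four integers: the state, the scanned bit $a$, and the tape halves $L$ and $R$ read as binary numbers. A right move that writes $b$ is described by $L'=2L+b$, $R=2R'+a'$ and $a'\in\{0,1\}$. Left moves are symmetric.

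For a given input, there are thus quantifier-free Presburger formulas Init, Step and Acc of polynomial size. Let $x$ be an integer array, $\bar y$ four further integer arrays, and $m\ge0$ a scalar. Let Run be the following property of width two:
$$\begin{aligned}\forall r,t.\ &\bigl(x(r)=0\to\mathrm{Init}(\bar y(r))\bigr)\wedge\bigl(x(r)=m\to\mathrm{Acc}(\bar y(r))\bigr)\\&\wedge\bigl(x(t)=x(r)+1\to\mathrm{Step}(\bar y(r),\bar y(t))\bigr).\end{aligned}$$

**Lemma 6.** *If the range of $x$ is $\{0,\dots,m\}$, then some $\bar y$ satisfies Run exactly when $T$ accepts within $m$ steps.*

*Proof.* Given $\bar y$, choose one index for each value of $x$. The configurations at these indices form an accepting run. Given a run, let $\bar y(r)$ be its configuration at time $x(r)$. ∎

**Theorem 3.** *Suppose that $Th_{\exists^*}(\mathcal M)$ is in NP.*

1. *GBAPAI is NEXP-complete, already for width two.*
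2. *With unbounded width it is $\Sigma_2^P$-hard, already for depth zero.*
3. *Each of the following changes makes it undecidable at width two:*
   - *(a) using two keys neither of which contains the other;*
   - *(b) allowing a nonzero numeral on the right of (G);*
   - *(c) allowing $\neg(r_a<r_b)$ in properties.*

*Proof.* 1. The upper bound follows from Theorem 2, since $d,\ell\le|\Phi|$. For hardness, take $0/1$-valued arrays $z_1,\dots,z_\ell$ and keys $K_j=\{z_1,\dots,z_j\}$. Require $n\ge1$. For each $j<\ell$, require that every $K_j$-group contains both values of $z_{j+1}$. Then all bit strings of length $\ell$ occur, and listing them meets the requirements. Require also that $x=\sum_j2^{j-1}z_j$ at every index, and apply Lemma 6 with $m=2^\ell-1$.

2\. Require that the range of $x$ is $\{0,1\}$. A quantified Boolean formula $\exists\bar c\,\forall\bar b.\ \varphi(\bar c,\bar b)$ is then true exactly when $\forall r_1,\dots,r_d.\ \varphi(\bar c,x(r_1),\dots,x(r_d))$ is satisfiable with $0/1$-valued scalars $\bar c$.

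3\. Leave $m\ge0$ free, and require $0\le x(r)\le m$ for all $r$. By Lemma 6, it suffices to force $x$ onto $\{0,\dots,m\}$ with constraints that are satisfiable for every $m$.

(a) Let the keys be $K$ and $K'$, consisting of integer arrays. Choose $x\in K\setminus K'$ and $z\in K'\setminus K$, and set their other arrays to zero. Require that

- $x$ takes the value $0$;
- every $K$-group with $x<m$ contains an index where $z=x+1$;
- every $K'$-group contains an index where $z=x$.

If $x$ takes a value $i<m$, then $z$ takes the value $i+1$, and hence so does $x$. The pairs $(x,z)=(i,i)$ for $i\le m$ and $(i,i+1)$ for $i<m$ satisfy the requirements.

(b) Require $n=m+1$ and $-|[r]_1|\ge-1$ for all $r$, with $K_1=\{x\}$. Then $x$ is injective, and therefore onto.

(c) Require $n=m+1$ and $\forall r,t.\ \neg(r<t)\vee x(r)\ne x(t)$. ∎

Theorems 2 and 3 give a dichotomy. Fix a width $d\ge2$ and any finite family of keys. Satisfiability is NP-complete if the family is a chain under inclusion, and undecidable otherwise.

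The exclusion of scalars from (W) is also necessary, as observed in [15]. A weight that equals $c$ on $S$ and $0$ elsewhere has total $c\,|S|$, which yields multiplication.

The proof of 3(c) compares stored integers with $n$. When elements and cardinalities belong to disjoint theories, as in [16], arbitrary guards remain decidable. Let $\mathcal M$ be the disjoint union of $\mathcal M_0$ and $\mathbb Z$. Call a formula *separated* if its arrays take values in $\mathcal M_0$, it has no weights or (G) definitions, and no integer scalar occurs in an (E) definition or a property.

**Theorem 4.** *If $Th_{\exists^*}(\mathcal M_0)$ is in NP, then satisfiability of separated formulas, with unbounded width and arbitrary Boolean combinations of index comparisons, is in NEXP. It is NEXP-complete when $\mathcal M_0$ is a second copy of Presburger arithmetic.*

*Proof.* Remove the divisibility atoms of the sort $\mathbb Z$ by introducing quotients and remainders. Take a model, and choose witnesses as in Lemma 5. Let $X$ consist of the indices together with $|c|$ tokens for each integer scalar $c$ other than $n$.

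A subset $Y\subseteq X$ assigns new values to the integer quantities. The value of $n$ is $|Y\cap I|$, that of $|S_i|$ is $|Y\cap S_i|$, and that of $c$ is $\operatorname{sgn}(c)$ times the number of its tokens in $Y$. Consider the following affine forms:

- the difference of the two sides of each integer atom of $F$;
- $|S_i|$, $|S_i|-n$ and $|S_i|-c$, for each definition $S_i=\{r\mid r<c\}$;
- $n$, and $|Y\cap\{r\}|$ for each witness $r$.

Their joint value is $b+\sum_{e\in Y}u_e$, for vectors $b$ and $u_e$ of polynomial dimension and bit length. Lemma 3 gives a set $Y=X_0$ of at most exponential size on which every form has its original sign.

Restrict the arrays and sets to $Y\cap I$, renumber the indices in order, and use the new integer values. The integer atoms keep their truth values, and the (E) definitions still hold. An initial segment $S$ equals $\{r\mid r<c\}$ exactly when $|S|=c$, or $c<|S|=0$, or $c>|S|=n$. So the (P) definitions hold too. True properties survive restriction, and false ones keep their witnesses.

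It therefore suffices to run Figure 1 with exponentially many blocks, all of them single. For such blocks, step (e) is exact whatever the polarity of the comparisons.

For hardness, set $n=2^p$ for a polynomially large $p$. Make $x$ injective with values in $\{0,\dots,2^p-1\}\subseteq\mathcal M_0$, and apply Lemma 6 inside $\mathcal M_0$. ∎

## 6 Combination with the Array Theory

Saying that $b$ is a permutation of $a$ seems to require the incomparable keys $\{a\}$ and $\{b\}$. We avoid them by placing all program arrays inside a single array.

Consider arrays with a common element sort and a common length $M$, which is a scalar. For scalars $i$ and $j$, the *slice* $a[i,j)$ is the restriction of $a$ to $[i,j)\cap[0,M)$. Let $\mathcal A_d$ be the set of Boolean combinations of:

1. atoms of $\mathcal M$ over the scalars;
2. slice equalities $a[i,j)=b[i,j)$;
3. statements that exactly $c$ entries of a slice satisfy a quantifier-free formula $\varphi(\cdot,\bar c)$;
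4. inclusions between sums of multisets of values of slices, or between unions of sets of values of slices;
5. formulas $\forall t_1,\dots,t_d\in[0,M).\ \psi$ in which each $t_i$ reads a single array $a_i$.

In item 5, $\psi$ is built with $\wedge$ and $\vee$ from quantifier-free formulas in $a_1[t_1],\dots,a_d[t_d],\bar c$, from $t_i<c$ and $t_i\ge c$, and from $t_i<t_j$ where $a_i$ and $a_j$ are the same array.

A read $a[i]=c$ says that one entry of $a[i,i+1)$ equals $c$. A write $b=\mathrm{store}(a,i,c)$ is the read $b[i]=c$ together with slice equalities on $[0,i)$ and $[i+1,M)$. The statement about selection in the introduction belongs to $\mathcal A_2$.

**Theorem 5.** *If $Th_{\exists^*}(\mathcal M)$ is in NP, then satisfiability of $\mathcal A_d$ is NP-complete for every fixed $d$.*

*Proof.* Hardness is again inherited from Presburger arithmetic. We give a nondeterministic polynomial time translation into GBAPAI$(d,1)$.

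*Equalities.* Guess the truth value of every slice equality and substitute it into the formula. For each false equality $a[i,j)=b[i,j)$, conjoin
$$i\le t<j\ \wedge\ a[t]=c\ \wedge\ b[t]=c'\ \wedge\ c\ne c'$$
with fresh scalars. It remains to enforce the true equalities.

*Intervals.* Guess and assert the relative order of $0$, $M$ and all scalars used as positions. Those that lie in $[0,M]$ give cut points $0=e_0<\dots<e_h=M$. For each interval $[e_i,e_{i+1})$, the true equalities that cover it generate an equivalence relation on the arrays.

*Layout.* For each interval and each class of its relation, create a segment of length $e_{i+1}-e_i$. Concatenate the segments, in order of increasing $i$, into one array $x$, and let $n$ be their total length. Their endpoints are linear in the $e_i$ and can be named by fresh scalars. Each segment is therefore a difference of two sets of kind (P).

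For an array $a$, let $\iota_a:[0,M)\to I$ translate each interval onto the segment of the class of $a$. This map is strictly increasing. The assignment $x\mapsto(x\circ\iota_a)_a$ is a bijection between the possible contents of $x$ and the tuples of arrays that satisfy the true slice equalities.

*Remaining atoms.* The image of a slice of $a$ under $\iota_a$ is a known union of segments. So atoms of kind 3 become cardinality constraints, and atoms of kind 4 are expressed with $K_1=\{x\}$ as in Section 3.

In an atom of kind 5, replace $t_i$ by a variable $r_i$ relativized to the image of $\iota_{a_i}$, and replace $a_i[t_i]$ by $x(r_i)$. Comparisons with scalars become memberships in unions of segments. A comparison $t_i<t_j$ becomes $r_i<r_j$, since both variables pass through the same increasing map.

Every atom keeps its truth value under the bijection. So the input is satisfiable exactly when some guess yields a satisfiable formula, and Theorem 2 applies. ∎

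The restriction to one array per variable cannot simply be dropped. Without it, Run becomes expressible. One could also require that $a$ has values in $[0,m]$ and takes the value $0$, that $b[t]=\min(a[t]+1,m)$ for all $t$, and that every value of $b$ is a value of $a$. This forces the range of $a$ to be $\{0,\dots,m\}$, and Lemma 6 gives undecidability.

## 7 Related Work

The starting point of this paper is the theorem of Raya and Kunčak [16], which builds on the sparse solutions of Kunčak and Rinard [13]. Alberti, Ghilardi and Pagani [1] had earlier proved an NP bound for their simple flat fragment over the integers. That fragment lets cardinalities occur in element formulas, as GBAPAI does through integer scalars.

The closest later NP results add sums [15], regular ordering and aggregation constraints [17], and symbolic automata and grammars with counting [11]. Herrmann and Rümmer [12] study decidable and undecidable array theories with sums.

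Pointwise formulas, counts, sums and finite automata cannot define sortedness over an infinite order, even with auxiliary variables. Indeed, a long strictly increasing array has two indices that lie in the same Venn region and use the same transitions. Exchanging their entries in all arrays preserves every such constraint. The gain in expressive power is therefore strict.

Bradley, Manna and Sipma [4] proved an NP bound for array properties of bounded width, without counting or multisets. Undecidability results for strict guards and for permutations appear in [3, Chapter 11]. Suzuki and Jefferson [18] studied permutation predicates in Presburger array programs. Universal properties have been used alongside multiset constraints in [2], and alongside cardinalities in [6, 9], with procedures that are incomplete or apply to restricted cases. We know of no earlier complete procedure for the three features together over an arbitrary element theory, and of no earlier NP bound for nested groups of interpreted values.

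The proof of Theorem 1 combines two existing ideas. Applying Lemma 1 first to periods and then to base vectors is due to Piskac and Kunčak [14], who used it for multisets over uninterpreted elements. Applying the Steinitz lemma level by level is due to Eisenbrand, Hunkenschröder and Klein [7], who used it to bound Graver elements of the tree-fold programs of Chen and Marx [5]. The new ingredient is the invariant that interleaves the two steps. It discards almost all classes while preserving exact signs in those that remain, and it gives a support bound polynomial in the dimension.

## 8 Conclusion and Future Work

The NP bound for QFBAPAI extends, under the same hypothesis on the elements, to ordered universal properties of fixed width, sums, and nested grouping of fixed depth. This is enough to decide verification conditions that combine writes, sortedness, permutations and counting. Unbounded depth gives NEXP-completeness, unbounded width gives $\Sigma_2^P$-hardness, and keys that are not nested give undecidability.

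We have not determined whether the exponent in Theorem 1 can be made linear in the depth, or whether Theorem 4 extends to definitions of kind (G). An implementation would also need to introduce blocks on demand, since the bound of Lemma 5 is a polynomial of high degree.
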